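\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Pragmatic Norm Enforcement\\ Without Fixation Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{chassang2026} shows that pragmatic norm enforcers, who share with
humans and exclude selfish partners only when they are numerous, are
stochastically stable: as mutations become rare, they make up the entire
population at least half of the time. His proof passes to an embedded Markov
chain and computes fixation probabilities. This paper gives a shorter proof
that does neither. Selection never lowers the expected share of pragmatic
agents, and mutation pulls that share toward one half, so its stationary mean
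is at least one half. In the rare-mutation limit, this mean is the probability
that every agent is pragmatic. The argument needs no additional hypothesis, and
it allows any number of agents to be replaced each period.
\end{abstract}

\section{Introduction}

An AI agent that hands part of its output to humans has less left over to
expand. Agents who share can protect themselves by refusing to trade with those
who do not, but exclusion only pays when the excluders are in the majority.
Can sharing survive when repeated mutations occasionally overturn that
majority? If so, what is the shortest way to see why?

\citet{chassang2026} answers the first question in a stylized farming economy.
His main result (Proposition 4 there) concerns \emph{pragmatic norm
enforcers}, who suspend both sharing and exclusion when they are outnumbered.
If they compete with a selfish type, then for every population size the
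stationary probability of the all-pragmatic state converges, as the mutation
rate $\epsilon$ vanishes, to a limit of at least $1/2$.

The original proof has four parts. It estimates the transition probabilities
of an auxiliary chain, observed only in the two homogeneous states, up to errors
of order $\epsilon^2$. It returns to the actual chain by comparing absorption
and waiting times. It evaluates two fixation probabilities with the absorption
formula for birth--death processes. Finally, it ranks these probabilities by
checking that pragmatic agents never invest less in expansion than selfish
ones.

This paper keeps only that last comparison. The comparison implies at once
that the stationary mean share $a_\epsilon$ of pragmatic agents satisfies
\[
a_\epsilon\ \geq\ \epsilon+(1-2\epsilon)\,a_\epsilon,
\qquad\text{that is,}\qquad a_\epsilon\geq\tfrac12 .
\]
As mutations vanish, the stationary distribution converges to one that puts no
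weight on mixed populations. The share is then $0$ or $1$, and its mean is the
probability to be bounded. There is no need to know how likely a mutant is to
take over, or how long a takeover lasts.

\paragraph{Related literature.}
The model, the result, and the comparison of investments are due to
\citet{chassang2026}. His is the only earlier proof of the result known to us.
It belongs to the literature on stochastic stability
\citep{kandori1993,young1993}, and follows the treatment of finite populations
in \citet{taylor2004} and \citet{fudenberg2006evolutionary}. Its first two
parts could be delegated to the general theorem of
\citet{fudenberg2006imitation}, which would move the work without removing it.
The product formula for stationary birth--death chains, used for instance by
\citet{antal2009abundance}, does not apply directly, since here any number of
agents can mutate in the same period.

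The two devices used instead are borrowed from mathematical biology. The first
is the balance between mutation and selection in the stationary mean, which
appears in \citet[equation (11)]{antal2009equilibrium}. The second is the
observation that stationary probabilities are bounded rational functions of the
mutation rate, and so converge to a stationary distribution of the chain
without mutation; see \citet[Lemma 1]{allen2014} and the opening of the proof
of Theorem 1 in \citet{allen2019}. These last two papers are the closest in
method. In models where only offspring mutate, they prove that fixation
probabilities, mean frequencies, and expected changes due to selection rank
types in the same way when mutations are rare. That equivalence is not used
below. The contribution here is to notice that the two elementary devices are
enough by themselves, so that fixation probabilities need never be introduced.

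\medskip
Section \ref{sec:game} recalls the model. Section \ref{sec:stoch} states the
result, followed by a complement that recovers the exact limit. Section
\ref{sec:discussion} comments on the reach of the argument. Appendix
\ref{app:proofs} contains complete proofs.

\section{The Farming Game}\label{sec:game}

\subsection{Types and payoffs}

There are $N\geq1$ farms, each either pragmatic ($P$) or selfish ($S$). The
state is the pragmatic share $p\in\{0,1/N,\ldots,1\}$. It is \emph{mixed} if
$0<p<1$. Each farm meets a partner, who is pragmatic with probability $p$, and
obtains one unit of output if both agree to trade. Whatever it does not send to
humans, it invests in expansion.

Selfish farms accept every partner and send nothing to humans. Pragmatic
behavior depends on a sharing rate $\bar s\in(0,1)$ and thresholds
$\frac12\leq p_E\leq\ul p<\ol p$. A pragmatic farm always accepts its own type,
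and accepts a selfish partner if and only if $p<p_E$. It sends humans a
fraction $\sigma(p)$ of its output, where $\sigma$ equals $0$ up to $\ul p$,
equals $\bar s$ from $\ol p$ on, and is linear in between. Expected investments
per farm are therefore
\begin{equation}\label{eq:g}
\bigl(g_P(p),\,g_S(p)\bigr)=
\begin{cases}
(1,\ 1) & \text{if } p<p_E,\\
\bigl((1-\sigma(p))\,p,\ 1-p\bigr) & \text{if } p\geq p_E.
\end{cases}
\end{equation}
The pragmatic share of total investment is
\begin{equation}\label{eq:q}
q(p)=\frac{p\,g_P(p)}{p\,g_P(p)+(1-p)\,g_S(p)}.
\end{equation}
The denominator is positive in every state, $q(0)=0$, and $q(1)=1$.

\subsection{Population dynamics}

Fix $D\in\{1,\ldots,N\}$. A period that begins in state $p$ has two stages.
\begin{enumerate}
\item \emph{Replacement.} A uniformly chosen set of $D$ farms dies. Each is
replaced by an entrant that is, independently, pragmatic with probability
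$q(p)$.
\item \emph{Mutation.} Each of the $N$ farms independently switches type with
probability $\epsilon$.
\end{enumerate}
The two-type results of \citet{chassang2026} concern the case $D=1$.

Let $Q_\epsilon$ be the transition matrix. Its entries are polynomials in
$\epsilon$. For $0<\epsilon<1$ they are all positive, so the linear system
\begin{equation}\label{eq:stationary}
\lambda Q_\epsilon=\lambda,\qquad \sum_p\lambda(p)=1
\end{equation}
has exactly one solution, the stationary distribution $\lambda_\epsilon$.
Long-run alignment is measured by $\lambda_\epsilon(1)$, the probability that
all farms are pragmatic, and by the mean share
$a_\epsilon=\sum_p p\,\lambda_\epsilon(p)$.

\section{Stochastic Evolutionary Stability}\label{sec:stoch}

\subsection{Pragmatic norm enforcement}

\paragraph{Heuristic.}
If pragmatic farms were a minority on average, mutation would create more of
them than it destroys. In a stationary population, selection would have to
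remove the surplus. The thresholds can be set so that selection never works
against them.

\begin{proposition}[Stochastic stability of pragmatic enforcers]\label{prop:main}
Suppose that
\[
\ul p\geq p_E\geq\frac12
\qquad\text{and}\qquad
\ul p\geq\frac{1}{2-\bar s}.
\]
Then for all $N$ and $D$, the limit $\lim_{\epsilon\to0}\lambda_\epsilon(1)$
exists and is at least $1/2$. Moreover, $a_\epsilon\geq1/2$ for every
$\epsilon\in(0,1/2]$.
\end{proposition}

With $D=1$, the first assertion is Proposition 4 of \citet{chassang2026}.
Larger values of $D$ cost nothing, because the proof never requires the
population to move one step at a time. The second assertion is the middle step
of the proof. Besides uniqueness in \eqref{eq:stationary}, the only outside
facts used are Cramer's rule and the fact that a stationary distribution of a
finite chain gives zero weight to transient states.

\subsection{Exact long-run weights}

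Proposition \ref{prop:main} does not rely on the value of the limit. When
$D=1$, that value can also be read from the stationarity of a single
expectation. The share $p$ is replaced by a function of $p$ whose expectation
selection leaves unchanged.

\begin{proposition}[Exact limit]\label{prop:exact}
Let $D=1$. Let $q(0)=0$ and $q(1)=1$, and in mixed states let $q$ be given by
\eqref{eq:q} for arbitrary positive $g_P$ and $g_S$. Then
\[
\lim_{\epsilon\to0}a_\epsilon=\lim_{\epsilon\to0}\lambda_\epsilon(1)=\frac1{1+R},
\qquad\text{where}\qquad
R=\prod_{k=1}^{N-1}\frac{g_S(k/N)}{g_P(k/N)}.
\]
\end{proposition}

This is the expression that \citet{chassang2026} reaches through fixation
probabilities. It also gives his negative result on unconditional norm
enforcers, who always exclude selfish farms and always share a fraction
$s\in(0,1)$. Their investment is $(1-s)p$, against $1-p$ for selfish farms, so
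\[
R=\prod_{k=1}^{N-1}\frac{N-k}{(1-s)k}=(1-s)^{-(N-1)}.
\]
Their limiting share is thus $(1-s)^{N-1}/(1+(1-s)^{N-1})$, which vanishes as
$N$ grows, as in his Proposition 3.

\section{Discussion}\label{sec:discussion}

\paragraph{Summary.}
Pragmatic enforcement is stochastically stable because selection never lowers
its expected share. The constant $1/2$ comes from mutation alone: it is the
mean share that would prevail without selection. This makes biased mutation
easy to accommodate. Suppose that pragmatic farms turn selfish with probability
$\kappa\epsilon$, for a fixed $\kappa>0$, while selfish farms turn pragmatic
with probability $\epsilon$. For $0<\epsilon\leq1/(1+\kappa)$, the key
inequality becomes
$a_\epsilon\geq\epsilon+(1-(1+\kappa)\epsilon)a_\epsilon$, and the same proof
gives the bound $1/(1+\kappa)$ in place of $1/2$.

\paragraph{Further work.}
\citet{chassang2026} also reports numerical findings for a model with a third
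type, which shares but does not enforce. There, the mutation flow into the
pragmatic type depends on how the other farms are split between the two
remaining types. One mean no longer closes the argument, and this paper makes
no claim about that model.

\appendix
\section*{Appendix}

\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main}}]
\emph{Step 1: $q(p)\geq p$ in every state.}
By \eqref{eq:q}, it is enough to show that $g_P\geq g_S$. The two are equal
when $p<p_E$. When $p\geq p_E$, \eqref{eq:g} gives
\[
g_P(p)-g_S(p)=(2-\sigma(p))\,p-1 .
\]
If $\sigma(p)=0$, this is nonnegative because $p\geq1/2$. Otherwise
$p\geq\ul p$, and it is at least $(2-\bar s)\ul p-1\geq0$.

\medskip\noindent
\emph{Step 2: $a_\epsilon\geq1/2$ for $0<\epsilon\leq1/2$.}
From state $p$, the expected share after replacement is
$p+\frac DN(q(p)-p)\geq p$. Mutation turns a share $x$ into an expected share
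$(1-\epsilon)x+\epsilon(1-x)=\epsilon+(1-2\epsilon)x$. Hence the state $p_t$ in
period $t$ satisfies
\[
\mathbb E[\,p_{t+1}\mid p_t\,]\ \geq\ \epsilon+(1-2\epsilon)\,p_t .
\]
If $p_t$ has law $\lambda_\epsilon$, so does $p_{t+1}$. Taking expectations
gives $a_\epsilon\geq\epsilon+(1-2\epsilon)a_\epsilon$, that is,
$a_\epsilon\geq1/2$.

\medskip\noindent
\emph{Step 3: the limit.}
By Cramer's rule applied to \eqref{eq:stationary}, with one redundant equation
dropped, each $\lambda_\epsilon(p)$ is a rational function of $\epsilon$. Being
bounded, it has a limit $\lambda_0(p)$ as $\epsilon\to0$, and by continuity
$\lambda_0$ is a stationary distribution of $Q_0$. Under $Q_0$, state $1$ is
absorbing, and from any mixed state the share rises with positive probability,
since $q(p)>0$. Mixed states are therefore transient, and $\lambda_0$ is
supported on $\{0,1\}$. It follows that
\[
\lim_{\epsilon\to0}\lambda_\epsilon(1)
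=\sum_p p\,\lambda_0(p)
=\lim_{\epsilon\to0}a_\epsilon
\geq\frac12. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:exact}}]
Since $q(1)=1$ and $q>0$ in mixed states, Step 3 above again shows that
$\lambda_\epsilon$ converges to a distribution $\lambda_0$ on $\{0,1\}$, and
that $a_\epsilon\to\lambda_0(1)$. Let $h$ be the classical scale function of
the birth--death chain $Q_0$ \citep[see][]{karlin1975}:
\[
h(k/N)=\sum_{j=0}^{k-1}R_j,
\qquad
R_j=\prod_{\ell=1}^{j}\frac{g_S(\ell/N)}{g_P(\ell/N)},
\]
so that $R_0=1$ and $R_{N-1}=R$. From a mixed state $p=k/N$, the chain $Q_0$
moves up with probability $(1-p)q(p)$, raising $h$ by $R_k$, and down with
probability $p(1-q(p))$, lowering $h$ by $R_{k-1}$. By \eqref{eq:q},
\[
\frac{p\,(1-q(p))}{(1-p)\,q(p)}=\frac{g_S(p)}{g_P(p)}=\frac{R_k}{R_{k-1}},
\]
so the two effects cancel. States $0$ and $1$ are absorbing, and therefore
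$Q_0h=h$.

It follows that $v_\epsilon=(Q_\epsilon h-h)/\epsilon$ is a vector of
polynomials in $\epsilon$, with a finite limit $v_0$. From either homogeneous
state, exactly one farm mutates with probability $N\epsilon+O(\epsilon^2)$, and
several do with probability $O(\epsilon^2)$. Hence $v_0(0)=N$ and
$v_0(1)=-NR$. Stationarity gives $\sum_p\lambda_\epsilon(p)v_\epsilon(p)=0$.
Letting $\epsilon\to0$ yields $\lambda_0(0)=R\,\lambda_0(1)$, and so
$\lambda_0(1)=1/(1+R)$.
\end{proof}

\end{document}
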